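\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Morse theory, tubes and restrictions of aspherical arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use Morse theory to show that the tube about a stratum of a complex hyperplane arrangement injects into the complement on top homology, for every system of local coefficients. It follows that each rank three restriction of a $K(\pi,1)$ arrangement has an acyclic covering space. Such a restriction is therefore itself $K(\pi,1)$ unless its group contains a nontrivial perfect subgroup. The same holds for degenerations of $K(\pi,1)$ line arrangements. For rational $K(\pi,1)$ arrangements the rank three restriction theorem holds without exception.
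\end{abstract}

\section{Introduction}

\footnotetext{2020 Mathematics Subject Classification. Primary 52C35, 55P20; Secondary 32S22, 57K20.\par Key words and phrases. hyperplane arrangement, restriction, aspherical space, Morse theory}
Consider an essential central arrangement $\mathcal{A}=\{H_1,\ldots,H_n\}$ in $\mathbb{C}^{\ell}$, with $H_i$ the kernel of a linear form $\alpha_i$. Write $M$ for its complement and $M^{\ast}=M/\mathbb{C}^{\ast}$. The arrangement is called $K(\pi,1)$ if $M$, or equivalently $M^{\ast}$, is aspherical. A flat $X$ of dimension $d$ gives rise to two smaller arrangements. The localization $\mathcal{A}_X$ consists of the hyperplanes containing $X$. The restriction $\mathcal{A}^X$ is the rank $d$ arrangement cut out on $X$ by the remaining hyperplanes, and we write $M^{X\ast}$ for its projectivized complement. We refer to \cite{OT} for the basic theory.

Localizations of a $K(\pi,1)$ arrangement are $K(\pi,1)$, since their complements are homotopy retracts of $M$. Whether the same is true of restrictions is an open problem. It is true for fiber-type arrangements and, by Deligne's theorem \cite{De}, for simplicial ones, because both classes are closed under restriction. Complex reflection arrangements are $K(\pi,1)$ by the work of Bessis \cite{Be}, and all but a short list of their restrictions were treated by Amend, Deligne and R\"ohrle \cite{ADR}. Counterexamples to the general statement were proposed in \cite{AMR}, but M\"ucksch \cite{Mu} has recently posed the problem anew. He derives a test for asphericity from the fundamental groups of restrictions, and observes that the other known criteria are all preserved by restriction.

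Here we prove a general theorem in this direction. Pushing the stratum $M^{X\ast}$ slightly off $X$ defines a homomorphism $\pi_1(M^{X\ast})\to\pi_1(M^{\ast})$; the details are in Section 2. Let $K$ be its kernel.

\begin{theorem}
\label{main}Let $\mathcal{A}$ be a $K(\pi,1)$ arrangement and let $X$ be a flat of dimension $d\geq2$.

i) The covering space of $M^{X\ast}$ with fundamental group $K$ has no homology in the top degree $d-1$, with any constant coefficients.

ii) If $d=2$, then $K$ is trivial.

iii) If $d=3$ and $P$ is the largest perfect subgroup of $K$, then the covering space of $M^{X\ast}$ with fundamental group $P$ is acyclic. In particular $\mathcal{A}^X$ is $K(\pi,1)$ whenever $P$ is trivial, for instance when $\pi_1(M^{X\ast})$ is residually solvable.
\end{theorem}

The first open case of the problem is $\ell=4$. There the theorem says that a counterexample would require a line arrangement group with a nontrivial perfect normal subgroup, and we know of no such group. Recall that $\mathcal{A}$ is a \emph{rational} $K(\pi,1)$ arrangement exactly when $H^{\ast}(M^{\ast};\mathbb{Q})$ is a Koszul algebra \cite{PY}. For this property no exception is needed.

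\begin{theorem}
\label{rational}Every rank three restriction of a rational $K(\pi,1)$ arrangement is a rational $K(\pi,1)$ arrangement.
\end{theorem}

These results fall short of a solution of the problem in two ways. We cannot show that $P$ is always trivial, and for $d\geq4$ we control only the top homology group.

Our starting point is Randell's paper \cite{Ra}, in which Morse theory is used to prove that $M$ is minimal (see also \cite{DP}) and to obtain a criterion for asphericity. We use Morse theory instead to compare $M^{\ast}$ with the part of it lying near a stratum. The same method applies to the degenerating families with which \cite{Ra} closes (Theorem \ref{degeneration}). As an application we determine which configuration spaces of graphs with obstacles are aspherical (Theorem \ref{obstacles}).

Three ingredients are classical, and we include their short proofs. Lemma \ref{morse} is a form of the theorems of Andreotti--Frankel \cite{AF} and Andreotti--Narasimhan \cite{AN}. Lemma \ref{adams} is the argument of Adams \cite{Ad} from the study of Whitehead's asphericity question. The Hilbert series comparison in the proof of Theorem \ref{rational} is due to Anick \cite{An}.

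\section{Morse theory on tubes}

Local systems are systems of abelian groups, of any rank. We use the same letter for a local system and for its pullbacks.

\begin{lemma}
\label{morse}Let $U\subset\mathbb{C}^r$ be a closed complex submanifold of dimension $m$, let $f_1,\ldots,f_q$ be holomorphic on $U$, and put
\[
\Omega=\{z\in U:|f_1(z)|<1,\ldots,|f_q(z)|<1\}.
\]
Every compact $C\subset\Omega$ lies in a compact $\Omega_1\subset\Omega$ with the following properties. The set $\Omega_1$ has the homotopy type of a CW complex of dimension at most $m$, and up to homotopy $U$ is obtained from $\Omega_1$ by attaching cells of dimension at most $m$. Consequently
\[
H_m(\Omega;V)\longrightarrow H_m(U;V)
\]
is injective for every local system $V$ on $U$.
\end{lemma}

\begin{proof}
Choose $k$ so large that $\sum|f_i|^{2k}<1/4$ on $C$, and $\varepsilon>0$ so small that $\varepsilon(|z|+1)^2<1/4$ on $C$. For $a\in\mathbb{C}^r$ with $|a|<1$ put
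\[
\rho(z)=\sum|f_i(z)|^{2k}+\varepsilon|z-a|^2 .
\]
This function is proper and strictly plurisubharmonic on $U$. It is less than $1/2$ on $C$ and at least $1$ outside $\Omega$. Changing $a$ adds a real affine function to $\rho$, so by Sard's theorem we may assume that $\rho$ is a Morse function.

At a critical point the Hessian $h$ satisfies $h(v)+h(iv)>0$ for all $v\neq0$. A real subspace of the tangent space of dimension greater than $m$ contains a complex line, so $h$ is not negative definite on it. Thus every index is at most $m$. Take $\Omega_1=\{\rho\leq s\}$, where $s\in(1/2,1)$ is a regular value.

For the last statement, represent a class in $H_m(\Omega;V)$ by a cycle with support $C$, and form $\Omega_1$. Then $H_{m+1}(U,\Omega_1;V)=0$. So if the cycle bounds in $U$ it bounds in $\Omega_1$, and hence in $\Omega$.
\end{proof}

Now fix a flat $X$ of dimension $d\geq2$ and codimension $c$. Our theorems are trivial for $c=0$, so assume $c\geq1$. Put
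\[
m=\ell-1,\qquad e=d-1,\qquad\text{so that } m=e+c.
\]
Let $I$ be the set of indices $i$ with $X\subset H_i$, and let $J$ be the set of the other indices. Since $\mathcal{A}$ is essential, $J$ is not empty, and we may assume $1\in J$. We identify $M^{\ast}$ and $M^{X\ast}$ with
\[
U=M\cap\{\alpha_1=1\},\qquad
U^X=\{x\in X:\alpha_1(x)=1,\ \alpha_j(x)\neq0\text{ for }j\in J\}.
\]
These are smooth affine varieties of dimensions $m$ and $e$.

Choose a linear complement $Y$ to $X$ inside $H_1$, and put
\[
W=\{w\in Y:\alpha_i(w)\neq0\text{ for }i\in I\}.
\]
Then $W$ is the complement of an essential central arrangement of rank $c$, the essential form of $\mathcal{A}_X$. Its homology is free abelian, and $H_c(W)\neq0$ \cite{OT}.

Each point of $U$ is uniquely a sum $x+w$ with $x\in X$, $\alpha_1(x)=1$ and $w\in W$. Define
\[
\|w\|=\max_{i\in I}|\alpha_i(w)|,\qquad\mu(x)=\min_{j\in J}|\alpha_j(x)| .
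\]
The first is a norm on $Y$, so there is $B\geq1$ with $|\alpha_j(w)|\leq B\|w\|$ for all $j\in J$ and $w\in Y$. For $0<s\leq1/B$ the \emph{tube}
\[
T_s=\{x+w:x\in U^X,\ w\in W,\ \|w\|<s\mu(x)\}
\]
is contained in $U$. The formula
\[
\tau_s(x,w)=x+\frac{s\mu(x)}{1+\|w\|}\,w
\]
defines a homeomorphism $U^X\times W\to T_s$. Letting $s$ vary shows that the inclusions among the $T_s$ are homotopy equivalences, and that the $\tau_s$ define a single homotopy class
\[
\tau:U^X\times W\longrightarrow U .
\]

\begin{theorem}
\label{tube}For any arrangement, any flat $X$ as above, and any local system $V$ on $U$, the map
\[
\tau_{\ast}:H_m(U^X\times W;V)\longrightarrow H_m(U;V)
\]
is injective.
\end{theorem}

\begin{proof}
Apply Lemma \ref{morse} to the functions $2B\alpha_i/\alpha_j$, with $i\in I$ and $j\in J$. The resulting set is
\[
\Omega=\{x+w\in U:2B\|w\|<|\alpha_j(x+w)|\text{ for all }j\in J\}.
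\]
If $x+w\in T_{1/(3B)}$, then $|\alpha_j(x+w)|>\frac23\mu(x)>2B\|w\|$. If $x+w\in\Omega$, then $|\alpha_j(x)|>2B\|w\|-B\|w\|=B\|w\|$. Therefore
\[
T_{1/(3B)}\subset\Omega\subset T_{1/B}.
\]
A class of $H_m(T_{1/(3B)};V)$ which vanishes in $U$ vanishes in $\Omega$ by the lemma. It then vanishes in $T_{1/B}$, and so it is zero.
\end{proof}

We record what $\tau$ does on fundamental groups. Put $\pi=\pi_1(U)$ and $\Gamma=\pi_1(W)$. Let $K$ and $G$ be the kernel and the image of the restriction of $\tau_{\ast}$ to $\pi_1(U^X)$. This $K$ is the group of Theorem \ref{main}.

\begin{lemma}
\label{groups}i) $W$ is a homotopy retract of $U$, and $\tau_{\ast}$ induces an embedding $G\times\Gamma\subset\pi$.

ii) The map $H_1(U^X)\to H_1(U)$ is injective. Hence $K$ lies in the commutator subgroup of $\pi_1(U^X)$.
\end{lemma}

\begin{proof}
Define $r:U\to W$ by $r(x+w)=w$. Then $r\circ\tau$ is homotopic to the projection $U^X\times W\to W$. So $W$ is a homotopy retract of $U$. Moreover $\tau_{\ast}(g,\gamma)=1$ forces $\gamma=1$, so the kernel of $\tau_{\ast}$ is $K\times1$.

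For $j\in J$ we have $|\alpha_j(\tau_s(x,w))-\alpha_j(x)|<|\alpha_j(x)|$. So the restriction of $\alpha_j\circ\tau$ to $U^X$ is homotopic to $\alpha_j$ as a map to $\mathbb{C}^{\ast}$. The classes of these maps generate $H^1(U^X)$. Thus $H^1(U)\to H^1(U^X)$ is onto, and ii) follows because $H_1(U^X)$ is free.
\end{proof}

\section{Restrictions of aspherical arrangements}

In general, a homology class of the stratum is not of top degree in $U$. It becomes so after multiplication by a top class of $W$, and we can keep track of this product by passing to a covering space in which $\Gamma$ survives.

\begin{theorem}
\label{top}Suppose that $\mathcal{A}$ is $K(\pi,1)$, and let $\kappa:U^X\to K(G,1)$ induce the quotient map $\pi_1(U^X)\to G$. Then
\[
\kappa_{\ast}:H_e(U^X;V)\longrightarrow H_e(G;V)
\]
is injective for every $G$-module $V$.
\end{theorem}

\begin{proof}
Let $p:\widehat{U}\to U$ be the covering with fundamental group $G\times\Gamma$. The map $\tau$ lifts to $\widehat{\tau}:U^X\times W\to\widehat{U}$. Regard $V$ as a local system on $\widehat{U}$. Let $V'$ be the local system on $U$ whose stalk at $u$ is the direct sum of the stalks of $V$ over $p^{-1}(u)$, so that $H_{\ast}(U;V')=H_{\ast}(\widehat{U};V)$. The lift $\widehat{\tau}$ singles out one sheet of the pullback of $p$, and so exhibits $\widehat{\tau}^{\ast}V$ as a direct summand of $\tau^{\ast}V'$. Theorem \ref{tube}, applied to $V'$, therefore shows that
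\[
\widehat{\tau}_{\ast}:H_m(U^X\times W;V)\longrightarrow H_m(\widehat{U};V)
\]
is injective.

The space $\widehat{U}$ is aspherical, and so is $W$ by Lemma \ref{groups}. Hence there is a homotopy equivalence $\widehat{U}\simeq K(G,1)\times W$ under which $\widehat{\tau}$ becomes $\kappa\times\mathrm{id}$. Since $H_{\ast}(W)$ is free, the K\"unneth formula shows that
\[
\kappa_{\ast}\otimes\mathrm{id}:H_e(U^X;V)\otimes H_c(W)\longrightarrow H_e(G;V)\otimes H_c(W)
\]
is a direct summand of $\widehat{\tau}_{\ast}$. As $H_c(W)$ is free and nonzero, $\kappa_{\ast}$ is injective.
\end{proof}

For a connected complex $Z$ and a subgroup $N\subset\pi_1(Z)$, write $Z_N$ for the covering space with fundamental group $N$.

\begin{lemma}
\label{adams}Let $Z$ be a connected $2$-complex and $K$ a normal subgroup of $\pi_1(Z)$. Suppose that $H_2(Z_K;\mathbb{F}_p)=0$ for all primes $p$. If $P$ is the largest perfect subgroup of $K$, then $Z_P$ is acyclic.
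\end{lemma}

\begin{proof}
Call a subgroup $N$ \emph{good} if $H_2(Z_N;\mathbb{F}_p)=0$ for all $p$. The group $H_2(Z_N;\mathbb{Z})$ is free, being a group of cellular cycles. So the universal coefficient theorem shows that if $N$ is good, then $H_2(Z_N;\mathbb{Z})=0$ and $A=N/[N,N]$ is torsion-free.

If $N$ is good, so is $[N,N]$. Indeed, the boundary map on the mod $p$ two-chains of $Z_{[N,N]}$ is a map of free modules over the commutative domain $\mathbb{F}_p[A]$. Under the augmentation it becomes the boundary map of $Z_N$, which is injective. Any finite set of columns of its matrix therefore has a maximal minor with nonzero augmentation. This minor is nonzero, so the columns are independent.

The intersection $N_{\infty}$ of a decreasing family of good subgroups is good. Indeed, a nonzero mod $p$ cycle of $Z_{N_{\infty}}$ involves finitely many $2$-cells. These have distinct images in $Z_N$ for some member $N$ of the family, and there the image of the cycle would be a nonzero cycle.

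Thus every term of the transfinite derived series of $K$ is good. This series ends at $P$. Hence $H_2(Z_P)=0$, and $H_1(Z_P)=0$ because $P$ is perfect.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be an abelian group and take $V=R\otimes\mathbb{Z}[G]$ in Theorem \ref{top}. Then $H_e(G;V)=0$, since $e\geq1$, and $H_e(U^X;V)=H_e((U^X)_K;R)$. This proves i).

If $d=2$, then $U^X$ is a punctured line. So $K$ is free, and by i) its abelianization is trivial. This proves ii).

If $d=3$, then $U^X$ is a smooth affine surface and has the homotopy type of a $2$-complex. By i), Lemma \ref{adams} applies and $(U^X)_P$ is acyclic. If $P$ is trivial this covering space is also simply connected, hence contractible. Finally, a residually solvable group has no nontrivial perfect subgroup.
\end{proof}

\medskip
We list some consequences. Combining iii) with minimality \cite{Ra,DP} gives the following.

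\begin{corollary}
\label{resolution}Let $\mathcal{A}$ be $K(\pi,1)$ and $d=3$. Put $\Lambda=\pi_1(M^{X\ast})/P$, and let $b_1,b_2$ be the Betti numbers of $M^{X\ast}$. Then there is a free resolution
\[
0\to\mathbb{Z}[\Lambda]^{b_2}\to\mathbb{Z}[\Lambda]^{b_1}\to\mathbb{Z}[\Lambda]\to\mathbb{Z}\to0 ,
\]
and $H^{\ast}(\Lambda)\cong H^{\ast}(M^{X\ast})$.
\end{corollary}

\begin{proof}
Take the cellular chains of the acyclic cover of a minimal complex for $M^{X\ast}$.
\end{proof}

By \cite{Be}, this applies to every rank three restriction of every complex reflection arrangement.

\begin{corollary}
\label{tests}Suppose that some flat $X$ of dimension $d\geq3$ has one of the following properties. Then $\mathcal{A}$ is not $K(\pi,1)$.

a) Some map $S^{d-1}\to M^{X\ast}$ lifts to a nonzero homology class of the maximal abelian cover.

b) $d=3$, and some map $S^2\to M^{X\ast}$ lifts to a nonzero homology class of a regular cover with solvable deck group.

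c) $d=3$, and $\pi_1(M^{X\ast})$ has a subgroup $\mathbb{Z}^3$ which injects into $H_1(M^{X\ast})$.
\end{corollary}

\begin{proof}
Suppose that $\mathcal{A}$ is $K(\pi,1)$. By Lemma \ref{groups}, $(U^X)_K$ covers the maximal abelian cover. A sphere as in a) lifts to $(U^X)_K$, where its class is zero by Theorem \ref{main}. This is a contradiction. For b), use $(U^X)_P$, which covers every regular cover with solvable deck group. In case c) the group $\mathbb{Z}^3$ would embed in $\Lambda$, which has cohomological dimension at most two.
\end{proof}

For example, a) applies when $\mathcal{A}^X$ is a generic arrangement of more than $d$ hyperplanes. For then $M^{X\ast}$ is, up to homotopy, the $(d-1)$-skeleton of a torus of larger dimension \cite{Ha}. Part c) covers the simple triangles of Falk and Randell \cite{FR}. We point out that c), like Theorem \ref{main} ii), can also be obtained by counting cohomological dimensions in the subgroup $G\times\Gamma$ of $\pi$; compare the use of restrictions in \cite{Mu}. For the rational version such a count is all that is needed.

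\medskip
\begin{proof}[Proof of Theorem \ref{rational}]
We use rational coefficients. For an arrangement complement $Z$, let $\mathfrak{h}(Z)$ be the holonomy Lie algebra. This is the free Lie algebra on $H_1(Z)$ modulo the image of $H_2(Z)$ under the dual of the cup product. The construction is functorial and respects products. Let $E(Z)$ be the enveloping algebra of $\mathfrak{h}(Z)$. The diagonal part of $\mathrm{Ext}_{E(Z)}(\mathbb{Q},\mathbb{Q})$ is the quadratic dual of $E(Z)$. This dual is the quadratic closure of $H^{\ast}(Z)$, and it maps onto $H^{\ast}(Z)$ \cite{PY}. In particular $\mathrm{Tor}_c^{E(W)}(\mathbb{Q},\mathbb{Q})\neq0$. Since $H^{\ast}(U)$ is Koszul, $\mathbb{Q}$ has a free resolution of length $m$ over $E(U)$.

Let $\mathfrak{g}$ be the image of $\mathfrak{h}(U^X)$ in $\mathfrak{h}(U)$, and let $D$ be its enveloping algebra. As in Lemma \ref{groups}, the retraction $r$ shows that $\mathfrak{g}\times\mathfrak{h}(W)$ embeds in $\mathfrak{h}(U)$. By the Poincar\'e--Birkhoff--Witt theorem, $E(U)$ is free over $D\otimes E(W)$. So $\mathrm{Tor}_{m+1}^{D\otimes E(W)}(\mathbb{Q},\mathbb{Q})=0$. Here $m+1=3+c$, and the K\"unneth formula gives $\mathrm{Tor}_3^D(\mathbb{Q},\mathbb{Q})=0$.

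Put $E=E(U^X)$. This algebra has $b_1$ generators and $b_2$ independent quadratic relations, where $b_1,b_2$ are the Betti numbers of $U^X$. By Lemma \ref{groups} ii), the surjection $E\to D$ is bijective in degree one. So we can extend these $b_2$ relations to a minimal set of relations for $D$. Let $S$ be the graded space spanned by the added relations. Write $E(t)$, $D(t)$, $S(t)$ for the Hilbert series, and put $q(t)=1-b_1t+b_2t^2$. The minimal resolution of $\mathbb{Q}$ over $D$ has length at most two, so
\begin{equation}
D(t)^{-1}=q(t)+S(t).\label{one}
\end{equation}

Order real power series by the sign of the first nonzero coefficient. This order is preserved by multiplication by any series with constant term $1$. Choose a graded complement $D'$ in $E$ to the ideal generated by $S$. By induction on the degree of the left factor, this ideal is spanned by $D'SE$. Hence $E(t)\leq D(t)+D(t)S(t)E(t)$, that is,
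\begin{equation}
D(t)^{-1}\leq E(t)^{-1}+S(t).\label{two}
\end{equation}
On the other hand there is an exact sequence
\[
0\to L\to E(-2)^{b_2}\to E(-1)^{b_1}\to E\to\mathbb{Q}\to0 ,
\]
which gives $E(t)q(t)=1+L(t)$. If $L\neq0$, then $E(t)^{-1}<q(t)$, contradicting (\ref{one}) and (\ref{two}). So $L=0$ and $E$ is Koszul. Its quadratic dual is then Koszul, with Hilbert series $1+b_1t+b_2t^2$. This dual maps onto $H^{\ast}(U^X)$, which has the same Hilbert series, so the two algebras coincide.
\end{proof}

\medskip
Restriction gives a complete answer for the following family. Let $\Delta$ be a finite simple graph, and assign to each vertex $v$ a finite set $\psi(v)\subset\mathbb{C}$ of obstacles. Put
\[
U(\Delta,\psi)=\{(x_v):x_v\notin\psi(v)\text{ for all }v,\ x_u\neq x_v\text{ for all edges }uv\}.
\]
This is the complement of a $\psi$-graphical arrangement. Suyama and Tsujie \cite{ST} showed that the ordering condition in the next theorem characterizes the free arrangements of this kind, and the combinatorial step of our proof follows their characterization by induced paths.

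\begin{theorem}
\label{obstacles}The space $U(\Delta,\psi)$ is aspherical if and only if the vertices can be ordered so that, for each $v$, the earlier neighbors $u$ of $v$ are pairwise adjacent and satisfy $\psi(v)\subseteq\psi(u)$.
\end{theorem}

\begin{proof}
Given such an order, forgetting the last coordinate is a fiber bundle projection whose fiber is $\mathbb{C}$ with a fixed number of points removed. By induction the space is aspherical.

Conversely, suppose that $U(\Delta,\psi)$ is aspherical. The space belonging to an induced subgraph is a retract of it, since the omitted points can be placed far away. So that space is aspherical, and so are its localizations. We use the fact that $k+1$ generic hyperplanes through the origin of $\mathbb{C}^k$ do not form a $K(\pi,1)$ arrangement when $k\geq3$ \cite{Ha}. This fact and Corollary \ref{tests} exclude three configurations.

(1) There is no induced cycle of length at least four. Localizing such a cycle along the diagonal would give a generic arrangement as above. Thus $\Delta$ is chordal.

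(2) There is no induced path $v_1,\ldots,v_k$, $k\geq3$, with a point $a$ that is an obstacle for $v_1$ and $v_k$ and for no other vertex of the path. To see this, localize at $(a,\ldots,a)$.

(3) There is no induced path $v_1,\ldots,v_k$, $k\geq2$, with points $a,b$ such that, among the vertices of the path, $a$ is an obstacle only for $v_1$ and $b$ only for $v_k$. To see this, restrict to the flat on which the first $k-1$ coordinates are equal. The stratum is
\[
\{(x,y):x\notin S_1,\ y\notin S_2,\ x\neq y\},
\]
with $a\in S_1\setminus S_2$ and $b\in S_2\setminus S_1$. Choose an open topological disk $O$ which meets $S_1\cup S_2$ exactly in $a$ and $b$. The part of the stratum in $O\times O$ is homeomorphic to the complement of three generic lines in $\mathbb{C}^2$. Its group is $\mathbb{Z}^3$, generated by three meridians which are independent in the homology of the stratum. This contradicts Corollary \ref{tests} c), applied to the cone over the arrangement of the path.

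By (3) with $k=2$, adjacent vertices have nested obstacle sets. Let $S$ be minimal among the sets $\psi(v)$. Let $C$ be a component of the subgraph induced on the vertices with $\psi(v)=S$, and let $N$ be the set of vertices outside $C$ with a neighbor in $C$. Then $\psi(u)\supsetneq S$ for all $u\in N$.

Suppose that two vertices $u,u'\in N$ are not adjacent. A shortest path joining them through $C$ is induced. It violates (2) if $\psi(u)\cap\psi(u')\neq S$, and it violates (3) otherwise. So the vertices of $N$ are pairwise adjacent.

A chordal graph is either complete or has two nonadjacent vertices each of whose neighborhoods is complete \cite{Di}. Applying this to $C\cup N$, we find $v\in C$ whose neighbors are pairwise adjacent. Each neighbor $u$ of $v$ has $\psi(u)\supseteq S=\psi(v)$. Put $v$ last and order the remaining vertices by induction.
\end{proof}

\section{Degenerating families}

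Let $\alpha_1^t,\ldots,\alpha_n^t$ be nonzero linear forms on $\mathbb{C}^{\ell}$ depending continuously on $t\in[0,1]$. They define arrangements $\mathcal{A}_t$ with projectivized complements $M_t^{\ast}$. We allow hyperplanes to coincide at $t=0$, but we assume that $\mathcal{A}_0$ is essential. A large compact part of $M_0^{\ast}$ lies in $M_t^{\ast}$ for small $t$, and this defines a homotopy class $\sigma:M_0^{\ast}\to M_t^{\ast}$.

\begin{theorem}
\label{degeneration}For all sufficiently small $t$, and every local system $V$ on $M_t^{\ast}$, the map
\[
\sigma_{\ast}:H_{\ell-1}(M_0^{\ast};V)\longrightarrow H_{\ell-1}(M_t^{\ast};V)
\]
is injective. Suppose in addition that $\ell=3$ and that $\mathcal{A}_t$ is $K(\pi,1)$. Then $M_0^{\ast}$ has an acyclic regular cover, and $M_0^{\ast}$ is a homotopy retract of a subcomplex of an aspherical $2$-complex.
\end{theorem}

\begin{proof}
For small $t$ the forms have no common zero in projective space, and the function
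\[
g_t=\frac{\min_i|\alpha_i^t|}{\max_i|\alpha_i^t|}
\]
is continuous there. It is positive exactly on $M_t^{\ast}$, and it converges uniformly to $g_0$. Since $g_0$ is semialgebraic, Hardt's triviality theorem \cite{Hardt} provides $\delta>0$ such that $\{g_0\geq s\}\subset M_0^{\ast}$ is a homotopy equivalence for $0<s\leq3\delta$. Once $|g_t-g_0|<\delta$ everywhere, we have
\[
C=\{g_0\geq3\delta\}\ \subset\ \Omega=\{g_t>2\delta\}\ \subset\ C'=\{g_0\geq\delta\}\ \subset\ M_t^{\ast},
\]
and $\sigma$ is represented by the inclusion of $C$. The set $\Omega$ is defined in the affine variety $M_t^{\ast}$ by the inequalities $|2\delta\alpha_i^t/\alpha_j^t|<1$. By Lemma \ref{morse}, a class of $H_{\ell-1}(C;V)$ which vanishes in $M_t^{\ast}$ vanishes in $\Omega$. It then vanishes in $C'$, and so it is zero.

Now let $\ell=3$ and suppose that $M_t^{\ast}$ is aspherical. Take $V=\mathbb{F}_p[\pi_1(M_t^{\ast})]$, so that $H_2(M_t^{\ast};V)=0$. The group $H_2(M_0^{\ast};V)$ is a direct sum of copies of the mod $p$ second homology of the cover belonging to the kernel of $\sigma_{\ast}$ on $\pi_1$. This homology therefore vanishes, and Lemma \ref{adams} gives the acyclic cover.

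Finally, take $\Omega_1$ from Lemma \ref{morse} with $C\subset\Omega_1\subset\Omega\subset C'$. Then $M_0^{\ast}$ is a homotopy retract of $\Omega_1$. Up to homotopy, $\Omega_1$ is a subcomplex of a $2$-complex equivalent to $M_t^{\ast}$.
\end{proof}

\medskip
Thus a family of $K(\pi,1)$ line arrangements with an essential limit which is not $K(\pi,1)$ would produce a non-aspherical subcomplex of an aspherical $2$-complex.

\medskip
\textbf{Example} \ No such statement holds in the opposite direction. Take the defining polynomials $xyz(x+y-tz)$. For $t=0$ the space $M_0^{\ast}$ is the product of $\mathbb{C}^{\ast}$ with a twice punctured line, which is aspherical. For $t\neq0$ the four lines are generic, and $M_t^{\ast}$ has the homotopy type of the $2$-skeleton of the three-torus. The second Betti number rises from $2$ to $3$, and the new $2$-cell creates a nontrivial second homotopy group.

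\end{document}
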